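\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\tb}{\mathfrak b}
\newcommand{\ep}{\varepsilon}
\newcommand{\Pin}{P^{\mathrm{in}}}
\newcommand{\Pout}{P^{\mathrm{out}}}
\newcommand{\dist}{\operatorname{dist}}

\title[Singularity profiles of the Yamabe flow]{Singularity profiles of the conformally flat Yamabe flow with a cylindrical end}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the singularities of the conformally flat Yamabe flow on $\R^N$ whose initial conformal factor differs from a cylinder by a relative term $B|x|^{-\gamma}$ at infinity, with $B\ne0$ and $0<\gamma<\sqrt{N-2}$. No symmetry, domination by a soliton, or integrable closeness to a soliton is assumed. At the extinction time $T$ of the cylindrical tail the rescaled flow always converges to a {\em Yamabe shrinker}. For $6\le N\le12$ this is always the shrinker that matches the tail. In every other dimension there is a sharp threshold for $\gamma$, beyond which the tail may be overtaken by a faster shrinker. A solution that becomes extinct at $T$ splits into a smooth shrinker and at most one round sphere, and the sphere does occur.
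\end{abstract}

\maketitle

\section{Introduction}

Let $g=u^{4/(N+2)}dx^2$, $N\ge3$, be a complete metric on $\R^N$ that evolves by the {\em Yamabe flow} $\partial_tg=-Rg$ and is asymptotic to a cylinder. We ask which singularity forms when the cylindrical end collapses, and how much of it can be read off from the initial metric near infinity.

On compact manifolds the convergence of the normalized flow is well understood, see for instance Ye \cite{Ye} and Brendle \cite{Br}. For conformally flat metrics the flow becomes, after a change of time scale, the fast diffusion equation
\begin{equation}\label{fd}
u_t=\Delta u^m,\qquad u(\cdot,0)=u_0,\qquad m=\frac{N-2}{N+2}.
\end{equation}
Del Pino and S\'aez \cite{dPS} showed that rapidly decaying solutions vanish like a round sphere. We set
\[
n=1-m,\qquad p=\frac1m,\qquad \mu=\frac{N-2}2,\qquad \beta_0=\frac2{\sqrt{N-2}},\qquad \beta_1=\frac1{2m}.
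\]
The shrinking cylinder is the solution
\[
\C(x,t)=\Big(\frac{C^*(T-t)}{|x|^2}\Big)^{1/n},\qquad C^*=\frac{(N-2)^2}{N+2}.
\]

Daskalopoulos, King and Sesum \cite{DKS} related the singularity at time $T$ to the second term in the expansion of $u_0/\C$ at infinity. Their results extend the Barenblatt case treated in \cite{DS,BBDGV} and follow formal work of King \cite{K}. Their Theorems 1.3 and 1.4 give convergence to a smooth shrinker if $u_0$ lies below one shrinker and differs from another by a function in $L^1$, or in a weighted $L^1$ space. Their Theorem 1.6 treats $L^1$ perturbations of singular shrinkers with similarity exponent $\beta\ge\beta_1$. Hui \cite{Hui} and Hui and Kim \cite{HK} extended these results to $0<m<(N-2)/N$ under hypotheses of the same type. The paper \cite{HK} also shows that for $N\le5$ and $\beta<\beta_1$ the matching smooth shrinker is unstable. Extinction rates for data below $\C$ were found in \cite{FVW}, and tails that approach the cylinder more slowly than any power can produce type II singularities \cite{CDK}.

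In this work we keep only the expansion at infinity. We assume that $0\le u_0\le C(1+|x|)^{-2/n}$ and that
\begin{equation}\label{H}
\int_{R<|x|<2R}\Big|\frac{u_0(x)}{\C(x,0)}-1-B|x|^{-\gamma}\Big|\frac{dx}{|x|^N}=o(R^{-\gamma})\qquad\text{as }R\to\infty,
\end{equation}
where $B\neq0$ and $0<\gamma<\sqrt{N-2}$. This covers every nonnegative, locally bounded $u_0$ with $u_0=\C(\cdot,0)(1+B|x|^{-\gamma}+o(|x|^{-\gamma}))$. We put
\[
\beta=\frac{\gamma}{N-2}+\frac1\gamma,\qquad b=mB.
\]
Then $\beta$ runs over the whole non-oscillatory range $(\beta_0,\infty)$ of \cite{DKS}.

Write $x=e^s\theta$, $\tau=\log(T/(T-t))$ and $v(s,\theta,\tau)=(u/\C)^m$. On the cylinder $\R\times S^{N-1}$,
\begin{equation}\label{v}
2\mu\,v^{p-1}v_\tau=\Delta v-\mu^2v+\mu^2v^p .
\end{equation}
Radial shrinkers with similarity exponent $c>0$ are the traveling waves $v=\chi(s-c\tau)$, where
\begin{equation}\label{ode}
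\chi''+2\mu c\,\chi^{p-1}\chi'+\mu^2(\chi^p-\chi)=0 .
\end{equation}
Up to translation there are at most two nonconstant positive solutions on $\R$ that tend to $1$ at $+\infty$ (Lemma \ref{L-ode}). The {\em smooth} shrinker $\varphi_c$ behaves like $e^{\mu z}$ at $-\infty$ and gives a smooth metric on $\R^N$. The {\em singular} shrinker $\psi_c$ behaves like $e^{-\mu z/(2c)}$ at $-\infty$, and it tends to $1$ exactly when $c>1/2$. For $c>\beta_0$ let $\gamma_1(c)<\gamma_2(c)$ be the roots of $\lambda^2-2\mu c\lambda+2\mu=0$, so that $\gamma=\gamma_1(\beta)$. The {\em tail coefficient} of a solution of \eqref{ode} tending to $1$ is
\[
\tb(\chi)=\lim_{z\to\infty}e^{\gamma_1(c)z}(\chi(z)-1).
\]

Our first result gives the signs of these coefficients. The signs of $\tb(\varphi_c)$, and of $\tb(\psi_c)$ for $c>\beta_1$, are due to \cite{DKS}, and $\psi_c$ was constructed for $c\ge1/2$ in \cite{Hui}.

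\begin{thm}\label{T1}
There is a number $\beta_*=\beta_*(N)$, with $\beta_*=\beta_1$ for $N\le5$, $\beta_*=\beta_0$ for $6\le N\le12$, and $\max(\beta_0,\frac12)<\beta_*<\beta_1$ for $N\ge13$, such that the following hold.
\begin{itemize}
\item If $c>\beta_*$, then $\varphi_c'>0$, $\tb(\varphi_c)<0$, and $\psi_c'<0$, $\tb(\psi_c)>0$.
\item Let $N\le5$ and $\beta_0<c\le\beta_*$. Then $\psi_c$ is as in the first case. The wave $\Phi:=\varphi_{\beta_*}$ is increasing with $\tb(\Phi)=0$, and $\tb(\varphi_c)>0$ for $c<\beta_*$.
\item Let $N\ge13$ and $\beta_0<c\le\beta_*$. Then $\varphi_c$ is as in the first case. The wave $\Phi:=\psi_{\beta_*}$ is decreasing with $\tb(\Phi)=0$, and $\tb(\psi_c)<0$ for $\frac12<c<\beta_*$.
\end{itemize}
\end{thm}

In the language of reaction-diffusion equations, $\Phi$ is a {\em pushed} front. For $N\le5$ it is the Barenblatt solution. We set $\sigma=-1$ for $N\le5$ and $\sigma=1$ for $N\ge13$, so that $\sigma(\Phi-1)>0$. A translate $\chi$ of $\varphi_\beta$ or $\psi_\beta$ is said to {\em match the tail} if it tends to $1$ and $\tb(\chi)=b$. Our main result is the following.

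\begin{thm}\label{T2}
Let $u_0$ be as above. Then there are a shrinker $\chi$ with exponent $c$ and a function $\xi$ with $\xi'(\tau)\to c$ such that
\begin{equation}\label{conv}
v(z+\xi(\tau),\theta,\tau)\to\chi(z)\qquad\text{as }\tau\to\infty,
\end{equation}
smoothly on compact sets and uniformly on every set $\{z\ge-L\}$. More precisely:
\begin{enumerate}
\item[(i)] If $\beta>\beta_*$, or if $\beta=\beta_*$ and $\sigma B<0$, then $\xi=\beta\tau$ and $\chi$ is the unique shrinker that matches the tail. It is smooth for $B<0$ and singular for $B>0$.
\item[(ii)] If $\beta<\beta_*$ and $\sigma B>0$, then $\xi=\beta_*\tau$ and $\chi$ is a translate of $\Phi$.
\item[(iii)] If $\beta=\beta_*$ and $\sigma B>0$, then $\chi$ is a translate of $\Phi$ and $\xi-\beta\tau\to\infty$.
\item[(iv)] If $\beta<\beta_*$ and $\sigma B<0$, then either the conclusion of {\rm(ii)} holds, or $\xi=\beta\tau$ and $\chi$ is the matching translate of $\varphi_\beta$, or $\beta>1/2$, $\xi=\beta\tau$ and $\chi$ is the matching translate of $\psi_\beta$. For every such $\gamma$ and $B$ all these alternatives occur, for data that agree outside a compact set.
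\end{enumerate}
\end{thm}

Thus the tail forces convergence to a matching shrinker {\em exactly} in case (i). There \eqref{conv} says that $(T-t)^{-\alpha}u(y(T-t)^{-\beta},t)$, with $\alpha=(1+2\beta)/n$, converges to the self-similar profile on compact subsets of $\R^N\setminus\{0\}$.

It remains to describe the part of the metric that the shrinker leaves behind. Let $T^*\ge T$ be the extinction time of $u$. By a {\em sphere} we mean a positive stationary solution of \eqref{v} of the form $C_N\big(\lambda|x|/(\lambda^2+|x-x_0|^2)\big)^{\mu}$.

\begin{thm}\label{T3}
Let $\chi$, $c$ and $\xi$ be as in Theorem \ref{T2}.
\begin{enumerate}
\item[(a)] If $T^*=T$, then $\chi$ is a smooth shrinker and
\[
\sup_{\R\times S^{N-1}}\big|v(\cdot,\tau)-\chi(s-\xi(\tau))-\Sigma\big|\to0,
\]
where $\Sigma$ is either zero or a single sphere. If $\Sigma=0$, then
\begin{equation}\label{rel}
\sup_{\R\times S^{N-1}}\Big|\frac{v(\cdot,\tau)}{\chi(s-\xi(\tau))}-1\Big|\to0 .
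\end{equation}
\item[(b)] Let $B<0$, and let $N\ge6$ or $\beta>\beta_1$. Then \eqref{rel} holds with $\xi=\beta\tau$ and the matching smooth shrinker if and only if $u(\cdot,t)\le\C(\cdot,t)$ for some $t<T$. For every such tail each of the three cases $\Sigma=0$, $\Sigma\ne0$ and $T^*>T$ occurs.
\item[(c)] If $\chi$ is singular, then $T^*>T$. If moreover $\xi=c\tau$ and $\alpha=(1+2c)/n$, then $|x|^{\alpha/c}u(x,T)\to K>0$ as $|x|\to\infty$, where $K$ depends only on $\chi$ and $T$. In addition
\[
(t-T)^{-\alpha}u(y(t-T)^{-c},t)\to\mathcal E_K(y,1)\qquad\text{as }t\downarrow T,
\]
locally uniformly in $y\neq0$. Here $\mathcal E_K$ is the Yamabe expander with initial value $K|x|^{-\alpha/c}$ defined in section \ref{S-long}.
\end{enumerate}
\end{thm}

\begin{rem}
The integrability hypotheses of \cite[Theorems 1.3 and 1.4]{DKS} say that the relative difference between $u_0$ and the shrinker is integrable against $e^{\mu s}ds\,d\theta$ (with $\gamma\le\mu$), respectively $e^{\gamma s}ds\,d\theta$. Both imply \eqref{H}. So the locally uniform convergence in those theorems follows from Theorem \ref{T3}(b). The one exception is the Barenblatt tail with $N\le6$, for which $\gamma=2\ge\sqrt{N-2}$ and which is treated in \cite{DS,BBDGV}.

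For $N\ge13$ and $\beta<\beta_*$, the examples in Theorem \ref{T2}(iv) include compactly supported perturbations of $\varphi_\beta$ that converge to $\Phi$. By Theorem \ref{T3}(c) and the inequality $u_t\le u/(nt)$, their rescalings with exponent $\beta$ tend to infinity. Hence the second part of Corollary 6.1 in the arXiv version of \cite{DKS} does not hold in this range.
\end{rem}

\noindent{\em Further discussion.} We do not treat $\gamma\ge\sqrt{N-2}$, and we do not determine the growth of $\xi-\beta\tau$ in case (iii). For monostable equations on the line, with data between the two equilibria, the selection of a front by the tail is classical \cite{U,Ro}. Here the data are not radial and may cross the unstable state $v=1$, the function $v$ may be unbounded, and some of the limits are unstable. We use a reflection argument in the spirit of \cite{Ye,CGS} to make all limits one-dimensional. We then combine the zero number with the recurrence of limit sets, as Chen and Pol\'a\v cik \cite{CP} did on a ball. Pushed fronts are handled by a variant of the barriers of Fife and McLeod \cite{FM} and Rothe \cite{Ro}. Towers of spheres are excluded by a one-sided gradient inequality, an idea of Brendle \cite{Br}.

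The paper is {\em organized} as follows. Theorem \ref{T1} is proved in section \ref{S-ss}, and section \ref{S-inf} contains the a priori estimates. Theorem \ref{T2} is proved in sections \ref{S-tail} and \ref{S-push}, and Theorem \ref{T3} in sections \ref{S-ext} and \ref{S-long}.

\section{Self-similar solutions}\label{S-ss}

In the variables $W=\chi^{p-1}$ and $q=-\chi'/(\mu\chi)$, equation \eqref{ode} reads
\begin{equation}\label{sys}
W'=-2qW,\qquad q'=\mu\big(q^2-1+W(1-2cq)\big).
\end{equation}
Where $q\neq0$ this gives
\begin{equation}\label{qW}
\frac{dq}{dW}=\mu c-\frac{\mu(W-1)}{2qW}-\frac{\mu q}{2W}.
\end{equation}
The energy $H=\frac12\chi'^2+\mu^2(\frac{\chi^{p+1}}{p+1}-\frac{\chi^2}2)$ decreases strictly along nonconstant solutions.

\begin{lem}\label{L-ode}
For each $c>0$ there are solutions $\varphi_c$ and $\psi_c$, unique up to translation, such that as $z\to-\infty$
\[
(W,q)\to(0,-1)\ \text{ along }\varphi_c,\qquad W\to\infty,\ \ q=\tfrac1{2c}+O(W^{-1})\ \text{ along }\psi_c .
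\]
Every other nonconstant positive solution tends to $0$ or $\infty$ at a finite left endpoint. As $z\to\infty$ we have $\varphi_c\to1$, while $\psi_c\to1$ if and only if $c>1/2$. Until $\psi_c$ first reaches $1$, its orbit is a graph $q=q_c(W)>0$, $W>1$, which is continuous and strictly decreasing in $c$.
\end{lem}

\begin{proof}
The orbit of $\varphi_c$ is the unstable manifold of the saddle $(0,-1)$. On it $H<0$, so $\varphi_c\to1$.

For large $A$ and $W$, solutions of \eqref{qW} cross the boundary of the strip $|q-\frac1{2c}|\le A/W$ outwards. By shooting, some solution $q_c$ stays in the strip. For $0<q\le1/c$ and large $W$, the $q$-derivative of the right side of \eqref{qW} is bounded below by a positive constant. So any other solution either reaches $q=0$ or exceeds $1/c$. In the second case $dq/dW\ge\mu c/4$ whenever $1/c\le q\le cW/2$. Then $q$ grows at least linearly, and $W\to\infty$ at a finite value of $z$. This proves uniqueness, and continuity in $c$ follows. The function $q_c$ stays positive on $W>1$, because $q'>0$ where $q=0$ and $W>1$. It decreases in $c$, because $1/(2c)$ decreases and the right side of \eqref{qW} increases in $c$.

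Now follow a nonconstant solution to the left. If $H\le0$ throughout, it exists up to $-\infty$ and tends to $0$. It has no local maximum below $1$, so eventually $q\in[-1,0]$, and hence $(W,q)\to(0,-1)$. Otherwise $H\ge H_0>0$ near the left endpoint. There all critical points are strict maxima, so $\chi$ has a monotone limit $l\in[0,\infty]$. We use
\[
(\chi'+2\mu c\chi^p/p)'=\mu^2(\chi-\chi^p).
\]
At a finite endpoint this forces $l\in\{0,\infty\}$. At $-\infty$ a finite $l$ must be $0$ or $1$, and then $H\ge H_0$ keeps $|\chi'|$ away from zero, which is absurd. So $l=\infty$ and $\chi$ is a translate of $\psi_c$.

On $q=\pm1$ we have $q'=\mu W(1\mp2c)$. If $c\le1/2$, then $q\ge1$ along $\psi_c$, so $\psi_c\not\to1$. If $c>1/2$, then $|q|<1$ along $\psi_c$, which is therefore global and tends to $0$ or $1$. The limit $0$ would force $q\to1$, whereas $q'<0$ for $\frac1{2c}<q<1$.
\end{proof}

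Let $c>\beta_0$. The point $(1,0)$ is a stable node with eigenvalues $-\gamma_i$ and eigendirections $q=k_i(W-1)$, where $k_i=\gamma_i/2$. We have $\tb(\chi)=0$ exactly on the strong stable manifold, where $\chi-1$ and $\chi'$ are $O(e^{-\gamma_2z})$. As a function of $(\chi(0),\chi'(0))$ near $(1,0)$, the coefficient $\tb$ is the slow linearizing coordinate of the node. It is analytic, since its defining limit converges uniformly in a complex neighborhood. Its linear part is $(\gamma_2(\chi-1)+\chi')/(\gamma_2-\gamma_1)$.

\begin{proof}[Proof of Theorem \ref{T1}]
{\em Step 1.} The function $D=q-k_2(W-1)$ satisfies
\[
D'=\big(\mu q+\mu k_2(W-1)-\gamma_1W\big)D+\mu(k_2^2-1)(W-1)^2 .
\]
Suppose that $\chi\to1$ and that $D$ has the sign of $k_2-1\ne0$ at some point. Then $D$ keeps this sign and $|D|\ge e^{-(\gamma_1+o(1))z}$. So $\tb(\chi)\neq0$ and $D\sim(k_1-k_2)(W-1)$, which shows that $\tb(\chi)$ has the sign of $1-k_2$.

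This applies to $\varphi_c$, for which $D(-\infty)=k_2-1$. We have $k_2>1$ if $N\ge6$ or $c>\beta_1$. In that case $\varphi_c$ stays in $\{k_2(W-1)<q<0\}$, so it is increasing. For $N\le5$ we have $k_2<1$ if $c<\beta_1$, while $c=\beta_1$ gives the Barenblatt orbit $q=W-1$, $k_2=1$. This proves all statements on $\varphi_c$.

{\em Step 2: $q_{\beta_0}(1+)=0$ if and only if $N\le12$.} We use trial curves, as in \cite{HR}. Let $c=\beta_0$, $k^2=(N-2)/4$, $q_c=kP$ and $X=1-1/W$. Then
\[
P_W=F(W,P):=2-X/P-k^2(1-X)P,\qquad P(\infty)=1/2 .
\]
A curve $\tilde P=X/g(X)$ satisfies $\tilde P_W-F(W,\tilde P)=\mathcal D/g^2$, where
\[
\mathcal D=(1-X)^2(g-Xg')+k^2X(1-X)g-(2-g)g^2 .
\]
Note that $\mathcal D$ increases with $N$.

For $N=12$ and $g=1+X/2$ we get $\mathcal D=-9X^3/8$. So for $N\le12$, once $P\ge\tilde P$ this persists for larger $W$. Since $\tilde P(\infty)=2/3$, we conclude that $P<\tilde P$ and $P(1+)=0$.

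For $N=13$ and $g=1+3X/4+X^2/4$ we get
\[
\mathcal D=X^2(1-X)(24+19X-10X^2-X^3)/64>0 .
\]
So for $N\ge13$ the difference $d=P-\tilde P$ satisfies $d_W<Gd$, with $G=X/(P\tilde P)-k^2(1-X)$. As $W\to\infty$ we have $d\to0$ and $G\to4$. Hence $d>0$ everywhere, since otherwise $d\to-\infty$. Then $G\le g^2/X\le(W-1)^{-1}+C$ near $W=1$, and therefore $\liminf_{W\downarrow1}d/(W-1)>0$. If $P(1+)=0$, the orbit enters the degenerate node with $P\sim W-1\sim\tilde P$, a contradiction.

{\em Step 3.} Let $\beta^+=\inf\{c\ge\beta_0:q_c(1+)=0\}$. For $N\le12$ it equals $\beta_0$. For $N\ge13$ and $c=\beta_1$ the line $q=W-1$ is invariant, $k_1=1$, and $\psi_c$ lies below this line. So $\beta^+\le\beta_1$ and $\tb(\psi_{\beta_1})>0$. The condition $q_c(1+)>0$ is open in $c$. Hence $q_{\beta^+}(1+)=0$, which gives $\beta^+>1/2$, and also $\beta^+>\beta_0$ for $N\ge13$.

If $c>\beta^+$, then $q_c<q_{\beta^+}$. So $\psi_c$ decreases to $1$ with $\lim q_c/(W-1)\le k_2(\beta^+)<k_2(c)$, and thus $\tb(\psi_c)>0$.

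Let $N\ge13$ and put $\beta_*=\beta^+$. If $\tb(\psi_{\beta_*})\ne0$, the orbit enters a small triangle $\{0<q<k(W-1),\ W<1+\eta\}$ with $k_1<k<k_2$. This triangle is forward invariant for all $c$ near $\beta_*$. So $q_c(1+)=0$ for some $c<\beta_*$, which is impossible. Hence $\tb(\psi_{\beta_*})=0$, and in particular $\beta_*<\beta_1$. Finally, for $\max(\beta_0,\frac12)<c<\beta_*$ the orbit of $\psi_c$ crosses $W=1$ with $D=q>0$, so $\tb(\psi_c)<0$ by Step 1.
\end{proof}

\section{Behavior of the evolving metrics at infinity}\label{S-inf}

We use the following standard facts, see \cite{HP,DK,V}. Problem \eqref{fd} is uniquely solvable for $0\le u_0\in L^1_{loc}$. Solutions obey the comparison principle, $L^1$ contraction and the Aronson--B\'enilan inequality $u_t\le u/(nt)$. Locally bounded families of solutions are locally equicontinuous. Bounded solutions are smooth and positive for $0<t<T^*$. In particular
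\begin{equation}\label{AB}
v_\tau\le Cv\qquad\text{for }\tau\ge1 .
\end{equation}

Our comparisons on the cylinder are classical. On bounded time intervals, the two functions being compared stay between positive constants near $s=+\infty$. Near $s=-\infty$ they are either strictly ordered, or both come from bounded functions on $\R^N$. In this section and the next we write $z=s-\beta\tau$.

\begin{lem}\label{L-tail0}
We have $T^*\ge T$. As $s\to\infty$, locally uniformly in $\tau>0$,
\[
v=1+be^{-\gamma z}+o(e^{-\gamma s})\qquad\text{and}\qquad\nabla v\to0 .
\]
\end{lem}

\begin{proof}
Fix $\tau_2$. By comparison with a larger cylinder, $v$ is bounded for $\tau\le\tau_2$. Take a smooth $\tilde v$ with values in $[\frac12,2]$, equal to $1$ for $s\le0$ and to $1+be^{-\gamma z}$ for large $s$. It solves \eqref{v} up to an error $O(\min(1,e^{-2\gamma s}))$, and $|v-\tilde v|\le C|v^p-\tilde v^p|$. Put
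\[
I(\tau)=\int\frac{|v^p-\tilde v^p|}{\cosh(3\gamma(s-s_1))}\,ds\,d\theta .
\]
Kato's inequality gives $I'\le CI+Ce^{-2\gamma s_1}$, and \eqref{H} gives $I(0)=o(e^{-\gamma s_1})$. Hence $I=o(e^{-\gamma s_1})$ on $[0,\tau_2]$, and in particular $T^*\ge T$. By equicontinuity $v\to1$ as $s\to\infty$, locally uniformly in $\tau>0$. So for large $s$ the function $v-\tilde v$ solves a uniformly parabolic linear equation with source $O(e^{-2\gamma s})$. Interior estimates finish the proof.
\end{proof}

\begin{lem}\label{L-grad}
For $\tau\ge1$ we have $|\nabla_x\log u|\le C/(1+|x|)$, and hence $|\nabla\log v|\le C$. For each $\ep>0$ there is $s_\ep$ such that
\[
|\nabla_\theta\log v|\le\ep,\qquad|\partial_s\log v|\le\mu+\ep\qquad\text{for }s\ge s_\ep,\ \tau\ge1 .
\]
\end{lem}

\begin{proof}
Let $f=u^m(\cdot,t)$. For a point $x_0$ and a unit vector $e$ put $g(\rho)=\rho^\mu f(x_0+\rho e)$. Call $B_r(x_0)$ {\em admissible} if $g(r^2/\rho)\le g(\rho)$ for all $\rho\ge r$ and all $e$. This says that, in the ball, $f$ lies below its Kelvin transform with respect to the ball. The transform solves the same equation, agrees with $f$ on the boundary, and tends to $\infty$ at $x_0$ by Lemma \ref{L-tail0}. So a ball that is admissible at $\tau=1$ stays admissible. Then $g'(r)\ge0$, that is,
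\begin{equation}\label{hopf}
e\cdot\nabla\log f(x_0+re)\ge-\mu/r\qquad\text{for all }\tau\ge1 .
\end{equation}

Let $\tau=1$. If $|x_0|\le R$, then $g$ is increasing on a fixed interval $(0,\rho_1]$ and bounded below on $[\rho_1,\infty)$. Also $g(r^2/\rho)\le Cr^\mu$. So all balls with $r\le r(R)$ are admissible.

We claim that for each $\kappa<1$ all balls with $r\le\kappa|x_0|$ and $|x_0|\ge R(\kappa)$ are admissible. Rescale so that $|x_0|=1$, and normalize $f$. As the original $|x_0|$ tends to infinity, $\log(|x|^\mu f)\to0$ in $C^1(\{|x|\ge\delta\})$ for each $\delta>0$. Moreover $f\ge(1-o(1))\min(|x|^{-\mu},M)$ for each $M$. For the limit $|x|^{-\mu}$ we have $g=G^\mu$ with $G=\rho/|x_0+\rho e|$. Let $\kappa'=(1+\kappa)/2$.

For $\rho\le\kappa'$ we have $\rho G'/G\ge(1-\kappa')/4$, so the actual $g$ is increasing on $(0,\kappa']$. For $\rho\ge\kappa'$ and $\rho'=r^2/\rho<\kappa$,
\[
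G(\rho')^{-2}-G(\rho)^{-2}=\Big(\frac1{\rho'}-\frac1\rho\Big)\Big(\frac1{\rho'}+\frac1\rho+2x_0\cdot e\Big)\ge\Big(\frac1\kappa-\frac1{\kappa'}\Big)\Big(\frac2\kappa-2\Big).
\]
Since $G(\rho)^{-1}\le1+1/\kappa'$, this gives $G(\rho)\ge(1+c_0)G(\rho')$ with $c_0=c_0(\kappa)>0$. Also $G(\rho')\le1/(1-\kappa)$. Hence $g(\rho')\le g(\rho)$ for the actual $g$, and the claim follows.

Now apply \eqref{hopf} with $x_0=x-re$. For the first estimate take $r=r(R)$ on compact sets and $r=|x|/4$ for large $|x|$. For the second take $r=|x|/\ep$ when $e\perp x$ or $e=-x/|x|$, and $r=|x|/(2+\ep)$ when $e=x/|x|$. It remains to note that $\partial_s\log v=\mu+x\cdot\nabla\log f$.
\end{proof}

We will use the following consequence repeatedly. Suppose that $\log v$ stays bounded along curves of bounded speed on which $s\to\infty$. Then, by parabolic regularity, the translates of $v$ centered on these curves subconverge smoothly. Every limit $V$ is independent of $\theta$ and satisfies $|\partial_s\log V|\le\mu$.

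Fix $\gamma'$ with $\gamma<\gamma'<\min(2\gamma,\gamma_2(\beta))$.

\begin{lem}\label{L-tail}
There is $\delta_0\in(0,\frac14)$ such that for each $\ep\in(0,1]$ there is $Y_\ep$ with the following property, for either choice of sign. If $Y\ge Y_\ep$ and $\pm(v-1)\le\delta_0$ on $\{z=Y\}$ for $1\le\tau\le\tau_1$, then
\[
\pm(v-1-be^{-\gamma z})\le\ep e^{-\gamma z}+2\delta_0e^{-\gamma'(z-Y)}\qquad\text{for }z\ge Y,\ 1\le\tau\le\tau_1 .
\]
\end{lem}

\begin{proof}
Insert $1+(b\pm\ep)e^{-\gamma z}\pm2\delta_0e^{-\gamma'(z-Y)}$ into \eqref{v}. The left side minus the right side equals
\[
\big(\pm2\delta_0c_0+O(\delta_0^2+e^{-2\gamma Y})\big)e^{-\gamma'(z-Y)},\qquad c_0=-(\gamma'^2-2\mu\beta\gamma'+2\mu)>0 .
\]
So for small $\delta_0$ and large $Y$ this is a supersolution, respectively a subsolution. It is correctly ordered with $v$ at $z=Y$ by assumption, and at $\tau=1$ by Lemma \ref{L-tail0}.
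\end{proof}

Let $Y(\tau)$ be the least $Y\ge Y_1$ such that $|v-1|\le\delta_0$ on $\{z\ge Y\}$ at all times in $[1,\tau]$. This function is finite and nondecreasing. A {\em record point} is a point $(s_1,\theta_1,\tau_1)$ at which $|v-1|=\delta_0$ and $s_1-\beta\tau_1\ge Y(\tau_1)$. If $Y(\tau)>Y(\tau')$, there is a record point with $z=Y(\tau)$ at a time in $[\tau',\tau]$.

\begin{rem}\label{R-cont}
Let $u_0^a$ be data that agree outside a fixed compact set and depend continuously on $a$ in $L^\infty$. Then $u^a(\cdot,t)$ depends continuously on $a$, locally uniformly in $x$, and the numbers $Y_\ep$ can be chosen locally uniformly in $a$. Suppose that $Y$ is bounded for one value $a$. Lemma \ref{L-tail} then gives, for each $\ep$, a number $Z$ with the following property: for every $\tau_1\ge1$ and all $a'$ close enough to $a$,
\[
|v^{a'}-1-be^{-\gamma z}|\le2\ep e^{-\gamma z}\qquad\text{for }z\ge Z,\ \tau=\tau_1 .
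\]
\end{rem}

At $\tau=1$ the function $v$ is comparable to $e^{\mu s}$ for $s\le0$, and $v-1=O(e^{-\gamma s})$. Hence, for large $h$ and all $\tau\ge1$,
\begin{equation}\label{bar}
\begin{aligned}
v&\ge\varphi_\beta(z-h)&&\text{ if }\varphi_\beta'>0\text{ and }\tb(\varphi_\beta)<0,\\
v&\le\psi_\beta(z-h)&&\text{ if }\psi_\beta'<0\text{ and }\tb(\psi_\beta)>0 .
\end{aligned}
\end{equation}

\section{Profiles determined by the tail}\label{S-tail}

\begin{prop}\label{P-bdd}
If $Y$ is bounded, then \eqref{conv} holds with $\xi=\beta\tau$ and a shrinker $\chi$ that matches the tail.
\end{prop}

\begin{proof}
Let $\Omega$ be the set of limits, as $\tau'\to\infty$, of the functions
\[
V^{\tau'}(z,\theta,\tau)=v(z+\beta(\tau'+\tau),\theta,\tau'+\tau).
\]
It is compact and connected in the metrizable topology of local smooth convergence, and it is invariant under the time shifts $S_\tau$. Each $V\in\Omega$ is independent of $\theta$ and solves
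\[
2\mu V^{p-1}(V_\tau-\beta V_z)=V_{zz}-\mu^2V+\mu^2V^p\qquad\text{on }\R^2 .
\]
By Lemma \ref{L-tail} and interior estimates, uniformly in $V$ and $\tau$,
\begin{equation}\label{unif}
e^{\gamma z}(V-1)\to b,\qquad e^{\gamma z}V_z\to-\gamma b\qquad\text{as }z\to\infty .
\end{equation}

{\em Step 1.} Let $\chi$ solve \eqref{ode} with $c=\beta$. Assume that $\chi$ has a finite left endpoint, tends to $1$, and has $\tb(\chi)\ne b$. We claim that $V(\cdot,\tau)-\chi$ has only simple zeros, for all $V\in\Omega$ and all $\tau$.

By Lemma \ref{L-ode} and \eqref{unif}, all these zeros lie in a fixed compact interval. By Angenent's theorem \cite{A}, their number $Z(V,\tau)$ is finite and nonincreasing in $\tau$, and it drops strictly across each time at which there is a multiple zero. Let $j$ be the minimum of $Z$ over $\Omega\times\R$, and put
\[
\mathcal K=\{V\in\Omega:Z(V,\tau)=j\text{ for all }\tau>0\}.
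\]
This set is nonempty and forward invariant. It is closed, because for each $V$ the zeros are simple at a dense set of times. Each element of the compact set $\mathcal A=S_1\mathcal K$ has exactly $j$ zeros at time $-1/2$, all of them simple. Hence there is $d>0$ such that every $V\in\Omega$ with $\dist(V,\mathcal A)\le d$ lies in $\mathcal K$.

Suppose that $\mathcal K\ne\Omega$. Then there are intervals $[\tau_k',\tau_k]$, with $\tau_k'\to\infty$, on which $\dist(V^\tau,\mathcal A)\le d$, such that this distance tends to $0$ at $\tau_k'$ and equals $d$ at $\tau_k$. Their lengths tend to infinity, since $\mathcal A$ is forward invariant. A limit $V$ of $V^{\tau_k}$ therefore satisfies $S_{-1}V\in\mathcal K$. So $V\in\mathcal A$, although $\dist(V,\mathcal A)=d$. Thus $\mathcal K=\Omega$. By invariance $Z\equiv j$, and the claim follows.

{\em Step 2.} By \eqref{unif} there is $z_0$ such that, for $z>z_0$, we have $V_z\ne0$ and $(V,V_z)$ lies in a neighborhood of $(1,0)$ where $\tb$ is analytic with $\partial_2\tb\ne0$. Fix $V$ and $\tau$. The solution of \eqref{ode} that is tangent to $V(\cdot,\tau)$ at $z$ has tail coefficient $J(z)=e^{\gamma z}\tb(V,V_z)$, and
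\[
J'(z)=2\mu\,e^{\gamma z}\,\partial_2\tb\;V^{p-1}V_\tau .
\]
Suppose that $V_\tau\neq0$ on an interval in $(z_0,\infty)$. There $J$ is strictly monotone, and the curve $(V,V_z)$ is transversal to the orbits of \eqref{ode}. So it meets the orbits of $\varphi_\beta$ and $\psi_\beta$ in a countable set. By Lemma \ref{L-ode}, at some point of the interval the tangent solution satisfies the assumptions of Step 1. This contradicts Step 1.

Hence $V_\tau=0$ for $z>z_0$ and all $\tau$, and by unique continuation $V_\tau\equiv0$. By Lemma \ref{L-ode} and \eqref{unif}, $V$ is one of at most two matching shrinkers. Since $\Omega$ is connected, it is a single point. Lemma \ref{L-tail} gives the uniformity for large $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
If $\beta>\beta_*$, both bounds in \eqref{bar} hold, so $Y$ is bounded. Let $\beta=\beta_*$ and $\sigma B<0$. Then one of the bounds in \eqref{bar} holds. At $\tau=1$ we have $\sigma(v-1)<0$ for large $s$, so $\sigma(\Phi(z-h)-v)\ge0$ for large $h$. This inequality persists and replaces the other bound. Again $Y$ is bounded. In both cases Theorem \ref{T1} shows that exactly one shrinker matches the tail, and Proposition \ref{P-bdd} applies.
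\end{proof}

\section{Profiles that overtake the tail}\label{S-push}

In this section $c=\beta_*$, and either $\beta<c$, or $\beta=c$ and $\sigma B>0$. We write $f\preceq g$ if $\sigma(g-f)\ge0$, and we put $\zeta=s-c\tau$. Let $\kappa=\gamma$ if $\beta<c$ and $\kappa=\gamma'$ if $\beta=c$. In both cases $\gamma_1(c)<\kappa<\gamma_2(c)$, and
\begin{equation}\label{side}
\sigma(v-1)\ge-Ce^{-\kappa(s-\beta\tau)}\qquad\text{for }s\ge\beta\tau,\ \tau\ge1 .
\end{equation}
For $\beta<c$ this follows from \eqref{bar}. For $\beta=c$, \eqref{bar} and Lemma \ref{L-tail} even give $\sigma(v-1)\ge0$ for large $s-\beta\tau$.

\subsection{Barriers}
Let $\nu=7\mu/4$. Let $\rho>0$ be smooth, with $\rho=e^{-\nu\zeta}$ for $\zeta\le-1$ and $\rho=e^{-\kappa\zeta}$ for $\zeta\ge1$. Put $y^+(\omega)=1+\omega$, $y^-(\omega)=e^{-\omega}$, and
\[
P^\pm_\ep(\zeta,\tau)=\Phi(\zeta-h)\,y^\pm\big(\ep e^{-\delta\tau}\rho(\zeta-h)\big),\qquad h=\pm\sigma K\ep(1-e^{-\delta\tau}).
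\]

\begin{lem}\label{L-FM}
There are $\delta,K,\ep_0>0$ such that, for $0<\ep\le\ep_0$ and $\tau\ge0$, the function $P_\ep^+(s-c\tau,\tau)$ is a supersolution and $P_\ep^-(s-c\tau,\tau)$ is a subsolution of \eqref{v}.
\end{lem}

\begin{proof}
Let $W$ and $q$ be the phase variables of $\Phi$, and put $S=\mu^2(1-2cq)$. Then $\sigma q>0$ and $\Phi''-\mu^2\Phi=-S\Phi^p$. Write $\omega=\ep e^{-\delta\tau}\rho$ and $y=y^\pm(\omega)$, regarded as functions of $\zeta-h$ and $\tau$. The left side of \eqref{v} minus the right side, divided by $v^p$, equals
\[
\pm2\mu^2K\delta\ep e^{-\delta\tau}|q|+\mathcal N,\qquad
\mathcal N=2\mu\frac{y_\tau-(c+h')y'}y+S(y^{1-p}-1)-\frac{y''-2\mu qy'}{Wy^p}.
\]
We first show that $\pm\mathcal N>0$ for $|\zeta-h|\ge L$, provided that $\delta$ and $|h'|$ are small and $L$ is large, uniformly in $\ep\le1$. On the right,
\[
\pm\mathcal N/\omega=-(\kappa^2-2\mu c\kappa+2\mu)+O(\delta+|h'|)+o(1)>0 .
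\]
On the left put $\Theta=2\mu((c+h')\nu-\delta)$ and $G(y)=(y-y^{2-p})/(y-1)$. The function $G$ is bounded on $(1,\infty)$ and $G(\infty)=1$. Using $e^{(p-1)\omega}-1\le(p-1)\omega e^{(p-1)\omega}$ in the second line, we find
\begin{align*}
\frac y\omega\,\mathcal N&=\Theta-SG(y)-\frac{\nu(\nu+2\mu q)}{Wy^{p-1}}&&\text{for }y=y^+,\\
-\frac1\omega\,\mathcal N&\ge\Theta+\frac{\nu^2\omega-\nu(\nu+2\mu q)-(p-1)|S|W}{Wy^{p-1}}&&\text{for }y=y^- .
\end{align*}

Let $\Phi=\psi_c$. At $-\infty$ we have $W\to\infty$, while $q$ and $SW$ are bounded. So the first line is positive. In the second line the numerator is positive for $\omega\ge\omega_0$, and the fraction is $O(1/W)$ for $\omega\le\omega_0$.

Let $\Phi=\varphi_c$. At $-\infty$ we have $W\to0$, $\nu+2\mu q\to-\mu/4$ and $S\to\mu^2(1+2c)$. So the second line is positive. Since $c>1$, we have $\mu^2(1+2c)<\Theta$. Hence in the first line the first two terms have a positive sum for $y\ge y_0$. The last term is positive, and it dominates for $y\le y_0$.

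For $|\zeta-h|\le L$ we have $|\mathcal N|\le C\ep e^{-\delta\tau}$ and $|q|\ge1/C$. We now choose $K$ large, and then $\ep_0$ so small that $|h'|$ is as small as required.
\end{proof}

Write $\Pout=P^{\sigma}$ and $\Pin=P^{-\sigma}$. As $\tau\to\infty$,
\[
\Pout_\ep\to\Phi(\zeta-K\ep),\qquad\Pin_\ep\to\Phi(\zeta+K\ep).
\]
We record three facts about the initial values of these barriers.

\smallskip
(F1) As $\zeta\to\infty$ we have $\pm(P_\ep^\pm(\zeta,0)-1)\sim\ep e^{-\kappa\zeta}$.

(F2) Let $\tau_1\ge1$, $s_1\ge\beta\tau_1$, and $|\log v(s_1,\theta_1,\tau_1)|\le M$ for some $\theta_1$. Then
\[
P^-_\ep(s-s_1,0)\le v(s,\theta,\tau_1)\le P^+_\ep(s-s_1,0)\qquad\text{for }s\le s_1-L(M,\ep).
\]
For the inequality involving $\Pin$ it is enough that $\sigma\log v(s_1,\theta_1,\tau_1)\ge0$.

Indeed, $P^-_\ep$ decays doubly exponentially at $-\infty$, while $|\nabla\log v|\le C$. If $\sigma=1$, then $P_\ep^+$ grows at least like $e^{7\mu|\zeta|/4}$, and $v\le Ce^{3\mu(s_1-s)/2}$ by Lemma \ref{L-grad}. If $\sigma=-1$, then $P^+_\ep$ grows like $e^{3\mu|\zeta|/4}$, and $v\le Ce^{\mu(s_1-s)/2}$ by \eqref{bar}, since $\beta>1$.

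(F3) Suppose that $\sigma\log V\le C_1e^{-\kappa\zeta}$ for $\zeta\ge0$ and $\sigma\log V\le C_1+\mu|\zeta|$ for $\zeta\le0$. Then $V\preceq\Pout_{\ep_0}(\zeta-h,0)$ for $h\ge h(C_1)$.

This holds because $1\preceq\Phi$, and because $\rho(\zeta-h)/\rho(\zeta)\to\infty$ uniformly as $h\to\infty$.

\begin{lem}\label{L-trig}
There are $\Lambda$ and $Y_0$ such that every record point with $s_1-\beta\tau_1\ge Y_0$ satisfies
\[
\Pin_{\ep_0}(s-s_1,0)\preceq v(s,\theta,\tau_1+\Lambda)\qquad\text{for all }s,\theta .
\]
\end{lem}

\begin{proof}
By (F1), (F2), \eqref{side} and Lemma \ref{L-grad}, it suffices to reach $\sigma\log v\ge M$ on $\{s=s_1\}$ at time $\tau_1+\Lambda$, for a fixed large $M$, with $Y_0-\beta\Lambda$ large. The function $w=v^{p-1}$ solves
\[
w_\tau=\frac1{2\mu}\Big(\frac{\Delta w}w+\frac{N-6}4\frac{|\nabla w|^2}{w^2}\Big)+w-1,
\]
and $\sigma(N-6)>0$. On $|s-s_1|\le\pi R/2$ consider
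\[
\tilde w=1+\sigma\Big(A_0e^{(\tau-\tau_1)/2}\cos\frac{s-s_1}R-\eta e^{\tau-\tau_1}\Big).
\]
As long as $\mu R^2\tilde w\ge1$, this is a subsolution if $\sigma=1$ and a supersolution if $\sigma=-1$. Choose $A_1$ with $\sigma\log(1+\sigma A_1)=(p-1)M+1$. Then choose $R$ with $\mu R^2\min(\frac12,1+\sigma A_1)\ge1$.

There is $A_0\in(0,A_1)$ such that $\sigma(w-1)\ge A_0$ on $|s-s_1|\le\pi R/2$ at time $\tau_1$, whenever $s_1-\beta\tau_1$ is large. To see this, take record points with $s_1-\beta\tau_1\to\infty$. Then $\tau_1\to\infty$, and $|v-1|\le\delta_0$ on $\{s=s_1\}$ for $1\le\tau\le\tau_1$. So the translates of $v$ subconverge to an ancient solution $V$. It satisfies $\sigma(V-1)\ge0$ by \eqref{side}, and $|V(0,0)-1|=\delta_0$. By the strong maximum principle $\sigma(V(\cdot,0)-1)>0$, which gives $A_0$.

Define $\Lambda$ by $A_0e^{\Lambda/2}=A_1$, and take $\eta e^\Lambda$ small. For large $Y_0$, \eqref{side} gives $\tilde w\preceq w$ on the lateral boundary during $[\tau_1,\tau_1+\Lambda]$. The lemma follows by comparison.
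\end{proof}

The next lemma is proved by the squeezing method of \cite{Ch}.

\begin{lem}\label{L-liou}
A solution $V(\zeta,\tau)$, $\tau\le0$, that lies between two translates of $\Phi(\zeta)$ is a translate of $\Phi$.
\end{lem}

\begin{proof}
Let $h_-\le h_+$ be the optimal constants in $\Phi(\zeta-h_-)\preceq V\preceq\Phi(\zeta-h_+)$, and suppose that $h_-<h_+$. Take a limit $\tilde V$ of $V(\cdot,\tau_k+\cdot)$ with $\tau_k\to-\infty$. At time $0$ it differs from one of the two bounds. The two cases are symmetric, so assume that it differs from $\Phi(\zeta-h_+)$ and that $h_+=0$. By the strong maximum principle, $\sigma(\Phi-\tilde V(\cdot,0))>0$.

Let $\ep=\eta/(2K)$. The function $\Phi'/\Phi$ is bounded, and it is $o(\rho)$ at $\pm\infty$. So there is $L$ such that $\Phi(\zeta-\eta)\preceq\Pout_\ep(\zeta,0)$ for $|\zeta|\ge L$ and all small $\eta>0$. For $|\zeta|\le L$, small $\eta$ and large $k$, we have $V(\zeta-\eta,\tau_k)\preceq\Phi(\zeta)$. Hence $V(\zeta-\eta,\tau_k)\preceq\Pout_\ep(\zeta,0)$ on $\R$. Comparing and letting $k\to\infty$, we obtain $V(\zeta-\eta,\tau)\preceq\Phi(\zeta-\eta/2)$ for all $\tau\le0$. This contradicts the optimality of $h_+$.
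\end{proof}

\subsection{Convergence to the pushed front}

\begin{prop}\label{P-push}
Suppose that $Y$ is unbounded. Then the conclusion of Theorem \ref{T2}(ii) holds if $\beta<c$, and that of Theorem \ref{T2}(iii) holds if $\beta=c$.
\end{prop}

\begin{proof}
{\em The case $\beta<c$.} Apply Lemma \ref{L-trig} at one record point, and (F3) at $\tau=1$. This gives $h_1$, $h_2$ and $\tau_2$ such that
\begin{equation}\label{trap}
\Pin_{\ep_0}(\zeta-h_1,\tau-\tau_2)\preceq v\preceq\Pout_{\ep_0}(\zeta-h_2,\tau-1)\qquad\text{for }\tau\ge\tau_2 .
\end{equation}
By Lemma \ref{L-liou}, every limit of $v$ in the frame $\zeta$ is a translate of $\Phi$. Let $\Phi(\zeta-h)$ be the limit along a sequence $\tau_k$. For any $\ep\le\ep_0$ and large $k$,
\begin{equation}\label{close}
P^-_\ep(\zeta-h,0)\le v(\cdot,\tau_k)\le P^+_\ep(\zeta-h,0).
\end{equation}
Far to the left this is (F2), and on compact sets it follows from the convergence. Far to the right it follows from (F1), since \eqref{trap} gives
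\[
|v-1|\le Ce^{-\gamma_2(c)\zeta}+Ce^{-\delta\tau}e^{-\kappa\zeta}\qquad\text{for }\zeta\ge0 .
\]
By \eqref{close} all limits lie between the two translates $\Phi(\zeta-h\pm K\ep)$. As $\ep$ is arbitrary, \eqref{conv} follows.

{\em The case $\beta=c$.} Given $\tau_k\to\infty$, pass to a subsequence along which
\[
v\big(\zeta+Y(\tau_k)+c(\tau_k+\tau),\theta,\tau_k+\tau\big)\to V(\zeta,\tau)\qquad\text{for }\tau\le0,
\]
and $Y(\tau_k)-Y(\tau_k-R)\to d_R\in[0,\infty]$ for each integer $R\ge1$. Let $0\le d\le d_R$ be finite. Lemma \ref{L-tail} and $Y\to\infty$ give
\[
|V(\zeta,-R)-1|\le2\delta_0e^{-\kappa(\zeta+d)}\qquad\text{for }\zeta\ge-d .
\]
Since $|\partial_\zeta\log V|\le\mu$, we get from (F3), with $h$ independent of $R$ and $d$,
\begin{equation}\label{up}
V(\zeta,\tau)\preceq\Pout_{\ep_0}(\zeta+d-h,\tau+R)\qquad\text{for }-R\le\tau\le0 .
\end{equation}
If $d_R>0$, the record points and \eqref{side} yield a time in $[-R,0]$ at which $\sigma(V(0,\cdot)-1)=\delta_0$. As $\Pout_{\ep_0}\to1$ at $+\infty$ uniformly in time, \eqref{up} shows that $d_R\le d_*$, with $d_*$ independent of $R$.

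Now let $R\to\infty$ in \eqref{up} with $d=0$. Also apply Lemma \ref{L-trig} at record points with $s_1-c\tau_1=Y(\tau_k-R)$ and $\tau_1\le\tau_k-R$, and let $k\to\infty$ and then $R\to\infty$. We obtain
\[
\Phi(\zeta+d_*+c\Lambda+K\ep_0)\preceq V\preceq\Phi(\zeta-h-K\ep_0).
\]
By Lemma \ref{L-liou}, $V$ is a translate of $\Phi$.

Fix $\theta_0$, and let $\xi(\tau)$ be the largest $s$ with $\sigma(v(s,\theta_0,\tau)-1)=\delta_0$. Lemma \ref{L-tail} controls the region far to the right, and $\Phi'\ne0$. So $\xi-c\tau-Y$ is bounded, \eqref{conv} holds, and $\xi'=-v_\tau/v_s\to c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)--(iv)]
If $\sigma B>0$, then by Theorem \ref{T1} no shrinker matches the tail. So $Y$ is unbounded by Proposition \ref{P-bdd}, and Proposition \ref{P-push} gives (ii) and (iii). The two propositions also give the alternatives in (iv). It remains to construct the examples.

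Let $\beta<c$ and $\sigma B<0$, and let $\varphi$ be the matching translate of $\varphi_\beta$. It is itself a solution, which gives the first example. For large $h$ we have $\Pin_{\ep_0}(s-h,0)\preceq\varphi(s)$ outside a compact interval. Take as datum the larger of these two functions with respect to $\preceq$. The solution is bounded on one side by $\Pin_{\ep_0}(\zeta-h,\tau)$, so $Y$ is unbounded and the limit is a translate of $\Phi$.

Next we realize $\psi_\beta$. For $N\le5$ take the datum $\max(\varphi(s),\varphi(s+1))$, which equals $\varphi$ for large $s$. The solution lies above $\varphi(s-\beta\tau+1)$. Together with \eqref{bar}, this shows that $Y$ is bounded and that the limit is not $\varphi$.

For $N\ge13$ and $\beta>1/2$, join the first two examples by a segment of data $u_0^a$, $0\le a\le1$. All these solutions satisfy $v^a\ge\varphi(s-\beta\tau)$. We show that the parameters with limit $\Phi$, and those with limit $\varphi$, form open sets. Then some $a$ has the third limit.

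Suppose that the limit is $\Phi$. By \eqref{close}, $v^a(\cdot,\tau_k)>P^-_{\ep_0}(\zeta-h,0)$ for large $k$. Outside a compact interval this inequality already follows from $v^a\ge\varphi(s-\beta\tau)$. So it holds for nearby parameters, and these also have limit $\Phi$.

Suppose that the limit is $\varphi$. Take a solution $\chi$ of \eqref{ode} with exponent $\beta$ whose orbit passes slightly above the graph of $q_\beta$. It blows up at a finite left endpoint, tends to $1$, and has $\tb(\chi)<0$. After a large translation to the left, $\chi>\varphi$ on its domain, $\tb(\chi)>b$, and $\chi$ lies somewhere below the matching translate of $\psi_\beta$. By the convergence and Remark \ref{R-cont}, $v^{a'}\le\chi(s-\beta\tau)$ at some large time for all $a'$ near $a$. This inequality persists, and it excludes the other two limits.
\end{proof}

\section{Solutions that become extinct with their tail}\label{S-ext}

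For $f\in H^1(\R\times S^{N-1})$ put
\[
\|f\|^2=\int|\nabla f|^2+\mu^2f^2,\qquad E(f)=\frac12\|f\|^2-\frac{\mu^2}{p+1}\int|f|^{p+1}.
\]
The map $f\mapsto|x|^{-\mu}f$ is an isometry onto $\dot H^1(\R^N)$. We write $\mathsf e(f)$ for the integrand of $E(f)$.

\begin{lem}\label{L-neh}
Let $T^*=T$. If $f\in H^1$ vanishes for large $s$ and $0\le f\le v(\cdot,\tau_1)$ for some $\tau_1\ge0$, then $\|f\|^2\ge\mu^2\int f^{p+1}$. Consequently $E(f)\ge\|f\|^2/N$, the function $v$ is bounded for $\tau\ge1$, and $\chi$ is a smooth shrinker.
\end{lem}

\begin{proof}
Let $\tilde v\le v$ correspond to the solution of \eqref{fd} in a large ball, with zero boundary values and with $\tilde v(\cdot,\tau_1)=f$. The quotient $Q=\|\tilde v\|^2/\|\tilde v\|_{L^{p+1}}^2$ is nonincreasing, by the computation of Berryman and Holland \cite{BH}. Hence $Z=(\int\tilde v^{p+1})^{2/N}$ satisfies $Z'\ge Z-\mu^{-2}Q(\tau_1)$. If the inequality of the lemma fails, then $Z\ge c_0e^\tau$. This says that the integral of $u^{1+m}$ over the ball stays bounded below as $t\uparrow T$, so $T^*>T$.

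If $v$ were unbounded, then by Lemma \ref{L-grad} it would at some time lie above a large multiple of a translate of a fixed bump function. Such a multiple violates the inequality.
\end{proof}

In the rest of this section $T^*=T$. We first show that the shrinker separates from the rest of the solution at a linear rate. Put $\lambda=\mu/2$.

\begin{lem}\label{L-wake}
For large $\tau$ and $c\tau/8\le s\le\xi(\tau)$,
\[
v\le C\big(e^{-\lambda(s-c\tau/8)}+e^{\lambda(s-\xi(\tau))}+e^{-\tau}\big).
\]
\end{lem}

\begin{proof}
By \eqref{AB} there is $\ell\in(0,1]$ such that $v$ at most doubles during a time $\ell$. Let $C_0=3/\ell+\lambda(c+1)$. For small $\delta_1>0$, any function $\bar v(s,\tau)$ with
\[
0<\bar v\le12\delta_1,\qquad\bar v_{ss}\le\lambda^2\bar v,\qquad\bar v_\tau\ge-C_0\bar v
\]
is a supersolution of \eqref{v}. Let $\xi_L=\xi-L$ with $L$ large. For large $\tau$ we have $v\le\delta_1/2$ on $\{s=\xi_L\}$ and $0<\xi_L'<c+1$. Let $r(\tau)$ be the least $r\in[0,\xi_L]$ such that $v\le\delta_1$ on $\{r\le s\le\xi_L\}$.

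Suppose that $v\le2\delta_1$ on $\{s=r(\tau)\}$ during $[\tau,\tau+\Lambda]$, where $\Lambda\ge\ell$. Compare $v$ at times $\tau'$ in this interval with
\[
\delta_1\Big(2e^{-\lambda(s-r(\tau))}+2-\frac{3(\tau'-\tau)}{2\Lambda}\Big).
\]
This gives $v\le4\delta_1$ on $\{r(\tau)\le s\le\xi_L\}$ during the whole interval, and
\begin{equation}\label{step}
r(\tau+\Lambda)\le r(\tau)+C_1,\qquad C_1=\lambda^{-1}\log4 .
\end{equation}
The assumption always holds for $\Lambda=\ell$. Put $D_L=\int_{s<\xi_L}v^{p-1}v_\tau^2$. For an integer $J$, the assumption also holds for $\Lambda=J\ell$ if $\int_\tau^{\tau+J\ell}D_L\le\eta_J$, where $\eta_J>0$ is independent of $L$. Indeed, $v^{(p+1)/2}$ then changes by at most $C(J\eta_J)^{1/2}$ in $L^2(\{r-1\le s\le r\})$, and $v$ is uniformly Lipschitz in space.

By \eqref{conv}, for large $\tau$,
\[
\frac d{d\tau}\int_{s<\xi_L}\mathsf e(v)=-2\mu D_L+\int_{s=\xi_L}\big(v_sv_\tau+\xi'\mathsf e(v)\big)\le-2\mu D_L+Ce^{-2\mu L}.
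\]
The integral on the left is bounded below, by Lemma \ref{L-neh} applied to a cutoff of $v$. So the asymptotic time average of $D_L$ is at most $Ce^{-2\mu L}$. Divide time into windows of length $J\ell$. The upper density of the windows with $\int D_L>\eta_J$ is at most $CJe^{-2\mu L}/\eta_J$. On these windows use \eqref{step} $J$ times, and on the others use it once. Along the endpoints of the windows we get
\[
\limsup\frac{r(\tau)}\tau\le\frac{C_1}{J\ell}+\frac{CJe^{-2\mu L}}{\eta_J}.
\]
This is less than $c/8$ if we choose first $J$ and then $L$ large. Hence $v\le4\delta_1$ on $\{c\tau/8\le s\le\xi_L\}$ for all $\tau\ge\tau_1$, say. Comparison with
\[
4\delta_1\big(e^{-\lambda(s-c\tau/8)}+e^{\lambda(s-\xi_L)}+e^{\tau_1-\tau}\big)
\]
completes the proof.
\end{proof}

Let $E_0$ be the energy of a sphere, and let $\Gamma(f)=\|E'(f)\|_{H^{-1}}$. Fix $\vartheta$ with $\frac12<\vartheta<\min(1,\frac p2)$. We use two known results.
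\begin{itemize}
\item (Struwe \cite{St}.) A bounded sequence $f_j\ge0$ with $\Gamma(f_j)\to0$ is, along a subsequence and up to $o(1)$ in $H^1$, a sum of $k\ge0$ spheres whose mutual interactions tend to zero. Moreover $E(f_j)\to kE_0$.
\item (\cite{CFM} for $k=1$, \cite{FG} for $N\le5$, \cite{DSW} for $N\ge6$.) If $f$ is close enough in $H^1$ to a sum of $k$ sufficiently weakly interacting spheres, then $\|f-\mathcal U\|\le C\Gamma(f)^\vartheta$ for some sum $\mathcal U$ of $k$ spheres. The sharp bounds proved there are $C\Gamma$ for $N\le5$, $C\Gamma|\log\Gamma|^{1/2}$ for $N=6$, and $C\Gamma^{p/2}$ for $N\ge7$.
\end{itemize}

\begin{lem}\label{L-loj}
If $f\ge0$, $\|f\|\le M$ and $|E(f)-kE_0|\le E_0/2$ for an integer $k\ge0$, then $E(f)-kE_0\le C(M)\Gamma(f)^{2\vartheta}$.
\end{lem}

\begin{proof}
We may assume that $\Gamma(f)$ is small. Then $\|f-\mathcal U\|\le C\Gamma^\vartheta$ for a sum $\mathcal U=\sum U_i$ of $k$ spheres. (For $k=0$ this follows from the Sobolev inequality.) Taylor's formula gives $E(f)\le E(\mathcal U)+C\Gamma^{2\vartheta}$. By induction from $(x+y)^{p+1}\ge x^{p+1}+(p+1)x^py+y^{p+1}$,
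\[
\mathcal U^{p+1}\ge\sum U_i^{p+1}+(p+1)\sum_{i<j}U_i^pU_j .
\]
The $H^1$ inner product of $U_i$ and $U_j$ equals $\mu^2\int U_i^pU_j$. Therefore $E(\mathcal U)\le kE_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(a)]
Let $\eta=\eta_0(s-c\tau/2)$, where $\eta_0$ is a smooth cutoff equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
\[
f=\eta v,\qquad e(\tau)=\int\eta^2\mathsf e(v),\qquad D(\tau)=\int\eta^2v^{p-1}v_\tau^2 .
\]
By Lemmas \ref{L-wake} and \ref{L-grad}, $v+|\nabla v|\le Ce^{-\delta\tau}$ on $|s-c\tau/2|\le2$, for some $\delta>0$. Since $v$ is bounded, it follows that
\[
e=E(f)+O(e^{-\delta\tau}),\qquad\Gamma(f)\le CD^{1/2}+Ce^{-\delta\tau}.
\]
Moreover $e'=-2\mu D+\mathcal R$ with $|\mathcal R|\le C\int\tilde\eta\,(v|v_\tau|+v^2)$, where $\tilde\eta$ is a cutoff supported in this moving strip. By \eqref{AB} we have $v|v_\tau|\le2Cv^2-vv_\tau$. An integration by parts in time therefore gives $\int_\tau^\infty|\mathcal R|\le Ce^{-\delta\tau}$.

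By Lemma \ref{L-neh}, $f$ is bounded in $H^1$, $\int^\infty D<\infty$, and $E(f)$ converges. Along some sequence of times $\Gamma(f)\to0$, so the limit is $kE_0$ for some $k\ge0$. Put $G(\tau)=\int_\tau^\infty D+e^{-\delta\tau}$. Lemma \ref{L-loj} gives, for large $\tau$,
\[
G\le C(D^\vartheta+e^{-\delta\tau})\le C(-G')^\vartheta .
\]
Hence $D^{1/2}\le C(-G')G^{-1/(2\vartheta)}$, and this is integrable because $2\vartheta>1$.

The $L^2$ norm of $\partial_\tau(\eta v^{(p+1)/2})$ is at most $CD^{1/2}+Ce^{-\delta\tau}$. So $f$ converges in $L^{p+1}$ on the whole cylinder, and uniformly by the Lipschitz bound. The limit $\Sigma\ge0$ is a critical point of $E$, so by \cite{CGS} it is zero or one sphere. Combining this with Lemma \ref{L-wake} and \eqref{conv} proves the first assertion.

Let $\Sigma=0$. For some $L$ and all large $\tau$ we have $v\le1/2$ on $\{s\le\xi-L\}$. Take $c'>\max(c,\beta_*)$, and $L'$ with $\varphi_{c'}(L'-L)\ge1/2$. Since $\varphi_{c'}$ is increasing and eventually $\xi'<c'$, the function
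\[
\varphi_{c'}\big(s-\min(c'\tau-h,\ \xi(\tau)-L')\big)
\]
is a supersolution for large $\tau$. If $h$ is large, it lies above $v$ on the parabolic boundary of $\{s\le\xi-L,\ \tau\ge\tau_1\}$. Hence $v\le Ce^{\mu(s-\xi)}$ for large $\tau$. This means that the solutions
\[
(y,t')\mapsto(T-t)^{-1/n}e^{2\xi/n}\,u\big(e^\xi y,\ t+(T-t)t'\big),\qquad\xi=\xi(\tau),
\]
of the equation in \eqref{fd} are uniformly bounded on $\R^N\times[-1,0]$. So they are locally equicontinuous at $t'=0$. Away from $y=0$ they converge to the smooth shrinker, which is continuous and positive at $y=0$. The convergence is therefore uniform near $y=0$ as well, and \eqref{rel} follows.
\end{proof}

\section{Solutions that outlive their tail}\label{S-long}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
Here the matching translate $\varphi$ of $\varphi_\beta$ is increasing. If \eqref{rel} holds with $\varphi$ and $\xi=\beta\tau$, then $Y$ is bounded. By \eqref{rel} and Lemma \ref{L-tail}, $v<1$ everywhere at large times.

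Conversely, suppose that $v\le1$ at some time. This persists, so $T^*=T$ and $\chi$ is smooth. Theorem \ref{T2} then gives $\chi=\varphi$ and $\xi=\beta\tau$. The function $\Sigma\le1$ is subharmonic on the cylinder and vanishes at both ends, so $\Sigma=0$.

Now add to the shrinker $\varphi$ the multiple $a\ge0$ of a fixed smooth bump function. The set of $a$ for which $v\le1$ at some time contains $0$. It is open, by the first paragraph and Remark \ref{R-cont}. The set of $a$ with $T^*>T$ contains all large $a$, by Lemma \ref{L-neh}. It is also open. Indeed, if $T^*>T$, then $v\to\infty$ locally uniformly, so at some time $v$ lies strictly above a bump that violates Lemma \ref{L-neh}. The two sets are disjoint, so some $a$ lies in neither. For this $a$ we have $T^*=T$ and $\Sigma\ne0$.
\end{proof}

Let $c>1/2$ and $\alpha=(1+2c)/n$. Then $a:=N+2-\alpha/c$ lies in $(0,\frac{N+2}2)$, so $|x|^{-a}$ is locally integrable. The Kelvin transform $\tilde u(x,t)=|x|^{-N-2}u(x/|x|^2,t)$ preserves the equation. We define $\mathcal E_K$ as the Kelvin transform of the solution of \eqref{fd} with datum $K|x|^{-a}$. By uniqueness,
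\[
\mathcal E_K(x,t)=t^\alpha\mathcal E_K(t^cx,1),
\]
and a change of $K$ amounts to a dilation. This is the expander of \cite{V,DKS} when $c>\beta_1$. Since $|x|^{-ma}$ is superharmonic, $\mathcal E_K\le K|x|^{-\alpha/c}$. Hence $\mathcal E_K$ is continuous for $x\ne0$ and $t\ge0$.

\begin{proof}[Proof of Theorem \ref{T3}(c)]
If $\chi$ is singular, then $T^*>T$ by Lemma \ref{L-neh}. Let $\xi=c\tau$. By Lemma \ref{L-ode}, the shrinker $U=\C\,\chi(\log|x|-c\tau)^p$ tends to $K|x|^{-\alpha/c}$ as $t\uparrow T$, for some $K>0$. By \eqref{conv}, as $\lambda\to0$,
\[
u_\lambda(x,t):=\lambda^{-\alpha}u(\lambda^{-c}x,T+\lambda t)\to U(x,T+t)\qquad\text{for }x\ne0,\ t<0 .
\]
Let $\eta$ be a sufficiently high power of a nonnegative test function supported away from $0$. By the local estimate of Herrero and Pierre \cite{HP}, $(\int u_\lambda\eta\,dx)^n$ is Lipschitz in $t$, uniformly in $\lambda$. Thus $u_\lambda(\cdot,0)\to K|x|^{-\alpha/c}$ when tested against such $\eta$. By Lemma \ref{L-grad} the convergence is locally uniform in $x\ne0$. This proves $|x|^{\alpha/c}u(x,T)\to K$.

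Let $0<K_-<K<K_+$. There are $R$ and $t_0>0$ such that
\begin{equation}\label{sand}
\mathcal E_{K_-}(x,t-T)\le u(x,t)\le\mathcal E_{K_+}(x,t-T)
\end{equation}
holds on $\{|x|\ge R\}$ at $t=T$ and, by continuity, on $\{|x|=R\}$ for $T\le t\le T+t_0$. Pass to Kelvin transforms. The transforms of all three functions are $O(|x|^{-a})$ at the origin; for $u$ this follows from $u_t\le u/(nt)$. By Kato's inequality, the function
\[
\int_T^{T+t_0}\big(\tilde u^m-\tilde{\mathcal E}_{K_+}^m\big)_+\,dt
\]
is subharmonic in the punctured ball of radius $1/R$. It vanishes on the boundary sphere and is $o(|x|^{2-N})$ at the origin, so it vanishes identically. The same argument applies to $K_-$. Hence \eqref{sand} holds for $|x|\ge R$ and $T\le t\le T+t_0$. We rescale, let $t\downarrow T$, and finally let $K_\pm\to K$.
\end{proof}

\end{document}
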